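\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Volume and Distribution Functions]{Volume estimates from the distribution functions of sections and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the areas of the central sections, or of the projections, of a convex body are known only through their distribution on the sphere. Kim, Yaskin and Zvavitch showed that such data do not determine the volume. We find the order of magnitude of the ambiguity. For origin-symmetric bodies in $\R^n$ with equally distributed sections, the ratio of volumes can stay bounded away from $1$ as $n\to\infty$. For equally distributed projections it can be of order $\sqrt n$. In both cases the order is the largest possible. We also obtain asymptotically sharp constants in the Busemann-Petty and Shephard problems for distribution functions.
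\end{abstract}

\maketitle

\section{Introduction}

Choose a hyperplane through the origin at random, and measure the area of the section, or of the shadow, of a convex body $K\subset\R^n$. How accurately does the law of the outcome determine the volume of $K$? Questions of this kind were studied by Kim, Yaskin and Zvavitch \cite{KYZ}. With $\sigma$ denoting the uniform probability measure on $S^{n-1}$, they considered the functions
$$
S_K(t)=\sigma(\theta: |K\cap\theta^\perp|\ge t),\qquad
\Pi_K(t)=\sigma(\theta: |K|\theta^\perp|\ge t),\qquad t\ge0.
$$
Here $K|\theta^\perp$ is the orthogonal projection of $K$ onto the hyperplane $\theta^\perp$, and $|\cdot|$ is volume of the appropriate dimension. All convex bodies below contain the origin in their interior.

It is shown in \cite{KYZ} that $S_K$ determines the area of a planar origin-symmetric body, but that for $n\ge3$ neither $S_K$ nor $\Pi_K$ determines the volume. The examples there are small perturbations of the Euclidean ball, and they come with no lower estimate for the ratio of the volumes. They leave open the possibility that in high dimensions the volume is determined up to a factor $1+o(1)$. To measure the ambiguity, put
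$$
s_n=\sup\left\{\frac{|K|}{|L|}: S_K=S_L\right\},\qquad
p_n=\sup\left\{\frac{|K|}{|L|}: \Pi_K=\Pi_L\right\},
$$
where $K$ and $L$ run over origin-symmetric convex bodies in $\R^n$.

Upper bounds come from the comparison theorems of \cite{KYZ}. For origin-symmetric bodies, $S_K\le S_L$ implies $|K|\le CL_K|L|$, where $L_K$ is the isotropic constant, and $\Pi_K\le\Pi_L$ implies $|K|\le C\sqrt n\,|L|$. Klartag and Lehec \cite{KL} have since proved that $L_K$ is bounded. Hence $s_n\le C$ and $p_n\le C\sqrt n$.

We prove that these bounds have the right order:
$$
s_n\ge 2^{2/3}e^{-4/9}-o(1)=1.0178\ldots-o(1),\qquad
p_n\ge(1-o(1))\,\frac1e\sqrt{\frac{2n}{\pi}};
$$
see Theorems \ref{equal_sections} and \ref{equal_projections}. The bodies are explicit, and their distribution functions agree exactly.

The closest earlier result to the second estimate is due to Ball \cite{Ba2}, who showed that $\sqrt n$ is the right order in the Shephard problem. His example has the larger shadow in every direction, so it says nothing about equal distributions. In our example the body of smaller volume is a product of disks. In particular it is a projection body, and for such bodies the pointwise Shephard problem has an affirmative answer; see \cite[Chapter 4]{Ga}.

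We then return to the comparison problems, drop the symmetry assumption, and determine the best constants up to a factor $1+o(1)$. We show that $S_K\le S_L$ implies
$$
|K|\le(1+o(1))\sqrt{2\pi e}\,L_K\,|L|,
$$
and that this is asymptotically sharp for \emph{every} isotropic body $K$ (Theorem \ref{compare_sections}). We also show that $\Pi_K\le\Pi_L$ implies
$$
|K|\le(1+o(1))\sqrt{\pi n/8}\;|L|,
$$
and that the constant $\sqrt{\pi/8}$ cannot be lowered (Theorem \ref{compare_projections} and Corollary \ref{cor_projections}).

Two recent preprints make further constants explicit. By the symmetric Zhang inequality of Li and Huang \cite{LH}, the sharp constant for projections of origin-symmetric bodies is $\frac1e\sqrt{\pi n/2}$, so our lower bound for $p_n$ is within a factor $\pi/2$ of the truth. By the sharp slicing inequality announced in \cite{O}, the best constant for sections tends to $\sqrt{2\pi/e}$. None of our four theorems depends on these preprints. We do not determine the exact asymptotic constants for $s_n$ and $p_n$.

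Section 2 collects the facts that we use. In Section 3 we introduce a measure-preserving map of $S^2$ and derive two identities from it. Bodies with equal distribution functions are constructed in Section 4, and the comparison problems are treated in Section 5.

\section{Notation and preliminaries}

Our general references are \cite{Ga, S} for convex bodies and \cite{BGVV} for log-concave measures. The letters $c,C$ denote positive absolute constants, and $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly over the bodies involved. We write $\omega_n=|B_2^n|$ for the volume of the Euclidean unit ball. By Stirling's formula,
\begin{equation}\label{stirling}
\omega_n^{1/n}\sim\sqrt{\frac{2\pi e}{n}},\qquad
\frac{\omega_n}{\omega_{n-1}}\sim\sqrt{\frac{2\pi}{n}},\qquad
\frac{\omega_{n-1}}{\omega_n^{(n-1)/n}}\to\sqrt e.
\end{equation}

For positive functions $\varphi,\psi$ on the sphere we write $\varphi\preceq\psi$ if $\sigma(\varphi\ge t)\le\sigma(\psi\ge t)$ for all $t$. In that case $\int\varphi^n\,d\sigma\le\int\psi^n\,d\sigma$ and $1/\psi\preceq1/\varphi$.

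The radial and support functions of $K$ are $\rho_K$ and $h_K$, and the polar body is $K^\circ$. The \emph{intersection body} $IK$ and the \emph{projection body} $\Pi K$ are defined by $\rho_{IK}(\theta)=|K\cap\theta^\perp|$ and $h_{\Pi K}(\theta)=|K|\theta^\perp|$. If $T\in SL(n)$, then $I(TK)=T^{-t}IK$ and $\Pi(TK)=T^{-t}\Pi K$. In particular, every centered ellipsoid is both the intersection body of a centered ellipsoid and the polar of the projection body of one.

The Busemann intersection inequality \cite[Corollary 9.4.5]{Ga} states that
\begin{equation}\label{busemann}
\left(\int_{S^{n-1}}|K\cap\theta^\perp|^n\,d\sigma(\theta)\right)^{1/n}
\le\frac{\omega_{n-1}}{\omega_n^{(n-1)/n}}\,|K|^{(n-1)/n},
\end{equation}
with equality for centered ellipsoids. Its left-hand side is $SL(n)$-invariant.

The quantity $P(K)=|K|^{n-1}|(\Pi K)^\circ|$ is an affine invariant. The inequalities of Zhang \cite{Z} and Petty \cite[Theorem 9.2.9]{Ga} state that
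\begin{equation}\label{petty}
\frac1{n^n}\binom{2n}{n}\le P(K)\le\left(\frac{\omega_n}{\omega_{n-1}}\right)^n,
\end{equation}
with equality on the left for simplices and on the right for ellipsoids. For the cube $P(K)=2^n/n!$. According to \cite[Theorem 1.1]{LH}, this is the minimum among origin-symmetric convex bodies.

Let $F$ be an even log-concave probability density on $\R^n$. Its entropy is $\Ent(F)=-\int F\log F$. By a theorem of Ball \cite{Ba1}, the formula
$$
\rho_{K_F}(x)^{n-1}=(n-1)\int_0^\infty r^{n-2}F(rx)\,dr,\qquad x\ne0,
$$
defines an origin-symmetric convex body $K_F$. In polar coordinates one sees that
\begin{equation}\label{ballbody}
|K_F\cap\theta^\perp|=\int_{\theta^\perp}F.
\end{equation}

The \emph{isotropic constant} of $K$ is $L_K=(\det\Sigma)^{1/2n}|K|^{-1/n}$, where $\Sigma$ is the covariance matrix of the uniform distribution on $K$. We have $c\le L_K\le C$, the upper bound being the theorem of \cite{KL}. The body is \emph{isotropic} if $|K|=1$, its barycenter is the origin, and $\Sigma=L_K^2I$. A random vector is isotropic if it has mean zero and identity covariance. We need three facts about an isotropic log-concave random vector $Z$ in $\R^k$.
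\begin{enumerate}
\item[(a)] Orthogonal projections of $Z$ are isotropic and log-concave. If $k\le3$, the density of $Z$ is bounded by an absolute constant \cite[Chapter 2]{BGVV}.
\item[(b)] If $Z$ is uniform on a convex body, then $|Z|\le k+1$ \cite[Theorem 3.2.1]{BGVV}.
\item[(c)] $\E(|Z|/\sqrt k-1)^2\le\tau_k$, where $\tau_k$ depends only on $k$ and $\tau_k\to0$. This follows from Klartag's thin-shell estimate \cite[Theorem 1.4]{Kl}.
\end{enumerate}

Finally, the Blaschke-Petkantschin formula (see \cite[Section 7.2]{SW}, \cite{DPP}) gives, for $1\le m\le n-1$ and every measurable $F\ge0$,
\begin{equation}\label{blaschke}
\int_{S^{n-1}}\left(\int_{\theta^\perp}F\right)^m d\sigma(\theta)
=c_{n,m}\int_{(\R^n)^m}\frac{F(x_1)\cdots F(x_m)}{|x_1\wedge\dots\wedge x_m|}\,dx_1\cdots dx_m.
\end{equation}
The denominator is the volume of the parallelotope spanned by $x_1,\dots,x_m$, and $c_{n,m}>0$ does not depend on $F$.

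\section{Case of $\R^3$ and first observations}

One of the constructions in \cite{KYZ} rests on the fact that doubling the angle preserves the uniform measure on the circle. We begin with a two-to-one map of $S^2$ that also preserves measure. Write the points of $\R^3$ as $(x,y)$ with $x\in\R$, $y\in\R^2$. For $x\ne0$, $y\ne0$ put
$$
\Phi(x,y)=\left(\sgn(x)\,\big||x|-|y|\big|,\ \sqrt{2|x||y|}\,\frac{y}{|y|}\right).
$$

\begin{lemma}\label{fold}
The map $\Phi$ is positively homogeneous of degree one and preserves the Euclidean norm. It preserves the measure $\sigma$ on $S^2$, and hence the standard Gaussian measure on $\R^3$.
\end{lemma}

\begin{proof}
The first two claims are immediate. By the theorem of Archimedes, a random point $(x,y)\in S^2$ is uniformly distributed exactly when $\sgn(x)$, $|x|$, $y/|y|$ are independent and uniform on $\{-1,1\}$, $[0,1]$, $S^1$. The map $\Phi$ keeps the first and the third variable. It replaces $|x|=\sin\varphi$, $0\le\varphi\le\pi/2$, by $\sqrt2\,|\sin(\varphi-\pi/4)|$. For $0\le\alpha\le\pi/4$, the new variable is at most $\sqrt2\sin\alpha$ with probability
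$$
\sin(\pi/4+\alpha)-\sin(\pi/4-\alpha)=\sqrt2\sin\alpha.
$$
So it is again uniform on $[0,1]$.
\end{proof}

This already gives an example that is far from the ball.

\begin{proposition}\label{cylinder}
Let $L=[-\pi/4,\pi/4]\times B_2^2$, and let $K$ be the ellipsoid with semiaxes $\sqrt2,1,1$. Then $\Pi_K=\Pi_L$, while
$$
\frac{|K|}{|L|}=\frac{8\sqrt2}{3\pi}>1.2.
$$
\end{proposition}

\begin{proof}
We have $h_{\Pi L}(x,y)=\pi(|x|+|y|)$ and $h_{\Pi K}(x,y)=\pi\sqrt{x^2+2|y|^2}$. Thus $h_{\Pi K}\circ\Phi=h_{\Pi L}$, and Lemma \ref{fold} applies. The volumes are $4\sqrt2\pi/3$ and $\pi^2/2$.
\end{proof}

To treat sections we need an identity that survives taking products. We therefore match all one-dimensional marginals of two measures. For $v\in(-1,1)$ and $w\in\R^2$ let
$$
f(v,w)=\frac9{8\pi}(1-v^2)(1-|w|^2)_+^{1/2},\qquad
g(v,w)=\frac9{8\pi}\left(1-\frac{|w|^2}{2(1-v^2)}\right)_+^2,
$$
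where $a_+=\max\{a,0\}$, and let $f=g=0$ for $|v|\ge1$.

\begin{proposition}\label{pair}
The functions $f$ and $g$ are even log-concave probability densities on $\R^3$ with the following properties.
\begin{enumerate}
\item[(i)] If $X$ and $Y$ have densities $f$ and $g$, then $\langle X,\xi\rangle$ and $\langle Y,\Phi(\xi)\rangle$ have the same distribution for every $\xi$ in the domain of $\Phi$.
\item[(ii)] $\Ent(g)-\Ent(f)=2\log2-\frac43$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly $f$ is log-concave. The function $|w|^2/s$ is convex in $(s,w)$ for $s>0$ and non-increasing in $s$. Hence $|w|^2/(1-v^2)$ is convex for $|v|<1$, and $g$ is log-concave.

Let $U,U',W$ be independent and uniform on $S^4\subset\R^5$. For $k\le3$, the first $k$ coordinates of such a vector have density proportional to $(1-|u|^2)_+^{(3-k)/2}$ on $B_2^k$. Therefore $X=(U_1,U_1',U_2')$ has density $f$, the vector $(W_1,W_2,W_3)$ is uniform on $B_2^3$, and $T=1+\langle U,U'\rangle$ has density $\frac34t(2-t)$ on $[0,2]$. Put
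$$
Y=(W_1,\sqrt T\,W_2,\sqrt T\,W_3).
$$
For $|v|<1$ and $t_0=|w|^2/(1-v^2)\le2$, the density of $Y$ at $(v,w)$ is
$$
\frac3{4\pi}\int_{t_0}^2\frac34\,t(2-t)\,\frac{dt}{t}=\frac9{32\pi}(2-t_0)^2=g(v,w).
$$
It vanishes almost everywhere else.

Let $\xi=(x,y)$, $a=|x|$, $b=|y|$. Then $\langle X,\xi\rangle$ is distributed as the first coordinate of $aU+bU'$. This vector is rotationally invariant, and its squared length is $(a-b)^2+2abT$. So $\langle X,\xi\rangle$ is distributed as
$$
W_1\sqrt{(a-b)^2+2abT}.
$$
(This is the usual addition rule for spherically symmetric vectors; cf.\ \cite{Ki}.) On the other hand, conditioning on $T$ shows that $\langle Y,(x',y')\rangle$ is distributed as $W_1\sqrt{x'^2+|y'|^2T}$. Taking $(x',y')=\Phi(\xi)$ proves (i).

Under $g$, the variable $u=1-|w|^2/(2(1-v^2))$ has density $3u^2$ on $[0,1]$. Thus
$$
\Ent(g)=\log\frac{8\pi}9-2\,\E\log u=\log\frac{8\pi}9+\frac23.
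$$
Under $f$, the variable $1-|w|^2$ has density $\frac32\sqrt u$ on $[0,1]$, so its logarithm has mean $-\frac23$. The mean of $\log(1-v^2)$ is
$$
\frac32\int_0^1(1-v^2)\log(1-v^2)\,dv=2\log2-\frac53.
$$
Hence $\Ent(f)=\log\frac{8\pi}9+2-2\log2$, and (ii) follows.
\end{proof}

\section{Case of $\R^n$, $n\ge3$: Equal distribution functions}

We start with sections. The next lemma shows that in high dimensions the volume of $K_F$ is governed by the entropy of $F$. For the related comparison between $K_F$ and the level sets of $F$, see \cite{KM}.

\begin{lemma}\label{entropy}
Let $F$ be an even log-concave probability density on $\R^n$. Let $p>1$ and $q=p/(p-1)$, and assume that $q<n$. Then
$$
\frac{n-1}{n}\,e^{-\Ent(F)/(n-1)}\le|K_F|\le
\left(\frac{n-1}{n-q}\right)^{\frac n{n-1}}\left(\int F^p\right)^{\frac1{(p-1)(n-1)}}.
$$
\end{lemma}

\begin{proof}
Write $K=K_F$. Since $\rho_K$ is homogeneous of degree $-1$, polar coordinates give
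\begin{equation}\label{meanradial}
\int_{\R^n}\rho_KF=\frac1{n-1}\int_{S^{n-1}}\rho_K(\xi)^n\,d\xi=\frac n{n-1}|K|.
\end{equation}
The function $F$ is non-increasing along rays from the origin, so $\rho_K(x)^{n-1}\ge F(x)$. By Jensen's inequality,
$$
\int\rho_KF\ge\int F^{1/(n-1)}F\ge e^{-\Ent(F)/(n-1)}.
$$
This is the lower bound.

For the upper bound, define $a_0>0$ by $a_0^n=|K|\left(\int F^p\right)^{1/(p-1)}$. The set $\{\rho_K\ge a\}$ is $a^{-1}K$. By H\"older's inequality, the integral of $F$ over this set is at most $(a_0/a)^{n/q}$. Hence
$$
\int\rho_KF\le\int_0^\infty\min\{1,(a_0/a)^{n/q}\}\,da=\frac n{n-q}\,a_0.
$$
It remains to compare this with \eqref{meanradial} and solve for $|K|$.
\end{proof}

\begin{theorem}\label{equal_sections}
For every $n\ge3$ there are origin-symmetric convex bodies $K_n,L_n\subset\R^n$ such that
$$
S_{K_n}(t)=S_{L_n}(t)\quad\text{for all }t\ge0,
$$
and
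$$
\lim_{n\to\infty}\frac{|K_n|}{|L_n|}=2^{2/3}e^{-4/9}=1.0178\ldots
$$
\end{theorem}

\begin{proof}
Write $n=3m+r$ with $0\le r\le2$. Let $F_n$ be the product of $m$ copies of $f$ and $r$ copies of the uniform density on $[-1/2,1/2]$. Define $G_n$ in the same way with $g$ in place of $f$. Put $K_n=K_{F_n}$ and $L_n=K_{G_n}$.

Let $\Phi_n$ act as $\Phi$ on each of the $m$ triples of coordinates and as the identity on the last $r$ coordinates. By Lemma \ref{fold}, this map is positively homogeneous and preserves both the norm and the Gaussian measure on $\R^n$. So it preserves $\sigma$ on $S^{n-1}$.

Let $\theta\in S^{n-1}$ be in the domain of $\Phi_n$. By Proposition \ref{pair}(i) and independence, the marginal of $F_n$ in the direction $\theta$ equals the marginal of $G_n$ in the direction $\Phi_n(\theta)$. The densities of these marginals, obtained by integrating over parallel hyperplanes, are even and log-concave. They are therefore continuous at $0$, and their values there agree. By \eqref{ballbody},
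$$
|K_n\cap\theta^\perp|=|L_n\cap\Phi_n(\theta)^\perp|
$$
for almost every $\theta$. This proves $S_{K_n}=S_{L_n}$.

We have $\Ent(F_n)=m\Ent(f)$ and $\int F_n^p=(\int f^p)^m$. For fixed $p>1$, Lemma \ref{entropy} gives
$$
e^{-\Ent(f)/3}\le\liminf_{n\to\infty}|K_n|\le\limsup_{n\to\infty}|K_n|\le\left(\int f^p\right)^{\frac1{3(p-1)}}.
$$
The derivative of $\log\int f^p$ at $p=1$ is $-\Ent(f)$. Letting $p\downarrow1$, we get $|K_n|\to e^{-\Ent(f)/3}$. In the same way $|L_n|\to e^{-\Ent(g)/3}$. Proposition \ref{pair}(ii) gives the limit of the ratio.
\end{proof}

Finitely many dimensions are covered by \cite[Theorem 1]{KYZ}, and the upper bound was recalled in the introduction. So we obtain the following.

\begin{corollary}
There are absolute constants $1<c<C$ such that $c\le s_n\le C$ for all $n\ge3$.
\end{corollary}

We now turn to projections. To gain a factor that grows with $n$, we use a rearrangement that mixes all the coordinates.

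Let $N=\lfloor n/2\rfloor$. Write $\theta=(z_1,\dots,z_N,y)$, where $z_j\in\R^2$ and $y\in\R$; for even $n$ the coordinate $y$ is omitted. Define quadratic forms
$$
Q_i(\theta)=\sum_{j=i}^N\frac{|z_j|^2}{j},\qquad i=1,\dots,N.
$$
The following lemma is a consequence of R\'enyi's representation of exponential order statistics \cite{R}. We include the proof.

\begin{lemma}\label{renyi}
The functions
$$
\sum_{i=1}^N|z_i|+|y|\qquad\text{and}\qquad\sum_{i=1}^N\sqrt{Q_i(\theta)}+|y|
$$
have the same distribution on $S^{n-1}$.
\end{lemma}

\begin{proof}
Let $(z_1,\dots,z_N,y)$ be a standard Gaussian vector. The variables $t_j=|z_j|^2$ are independent of $y$ and have joint density $2^{-N}e^{-\sum t_j/2}$ on $[0,\infty)^N$. Consider the linear map $t\mapsto q$ given by $q_i=\sum_{j\ge i}t_j/j$. It maps $[0,\infty)^N$ bijectively onto the cone $\{q_1\ge\dots\ge q_N\ge0\}$, it has determinant $1/N!$, and $\sum q_i=\sum t_j$. So $q$ has density $N!\,2^{-N}e^{-\sum q_i/2}$ on that cone. This is also the density of the decreasing rearrangement of $t$. Consequently
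$$
\frac{\sum\sqrt{t_i}+|y|}{(\sum t_i+y^2)^{1/2}}\qquad\text{and}\qquad
\frac{\sum\sqrt{q_i}+|y|}{(\sum q_i+y^2)^{1/2}}
$$
have the same law. Both denominators equal the norm of the Gaussian vector, and the lemma follows.
\end{proof}

Both functions in Lemma \ref{renyi} are support functions of projection bodies. The next lemma estimates the volume of the body behind the second one.

\begin{lemma}\label{sum}
Let $A_0,\dots,A_N$ be symmetric $n\times n$ matrices whose sum $A$ is positive definite. Then there is an origin-symmetric convex body $K\subset\R^n$ such that
$$
h_{\Pi K}(\theta)=\sum_i|A_i\theta|\qquad\text{and}\qquad
|K|^{n-1}\ge\frac{\omega_n^{n-1}}{\omega_{n-1}^n}\det A.
$$
\end{lemma}

\begin{proof}
Let $du$ be the surface measure on $S^{n-1}$. Define an even measure $\mu$ on $S^{n-1}$ by requiring that
$$
\int_{S^{n-1}}\varphi\,d\mu=\frac1{\omega_{n-1}}\sum_i\int_{S^{n-1}}\varphi(A_iu)\,du
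$$
for every continuous function $\varphi$ on $\R^n$ that is positively homogeneous of degree one. Since $\frac12\int|\langle u,x\rangle|\,du=\omega_{n-1}|x|$, we have
$$
\frac12\int_{S^{n-1}}|\langle u,\theta\rangle|\,d\mu(u)=\sum_i|A_i\theta|\ge|A\theta|>0.
$$
So $\mu$ is not concentrated on a great subsphere. By Minkowski's existence theorem \cite[Section 8.2]{S}, it is the surface area measure of an origin-symmetric convex body $K$. Cauchy's projection formula gives the claimed expression for $h_{\Pi K}$.

The subadditivity of $h_K$ and Urysohn's inequality for the body $AK$ now give
\begin{align*}
|K|=\frac1n\int h_K\,d\mu
&=\frac{\omega_n}{\omega_{n-1}}\int_{S^{n-1}}\sum_ih_K(A_iu)\,d\sigma(u)\\
&\ge\frac{\omega_n}{\omega_{n-1}}\int_{S^{n-1}}h_{AK}\,d\sigma
\ge\frac{\omega_n}{\omega_{n-1}}\left(\frac{|K|\det A}{\omega_n}\right)^{1/n}.
\end{align*}
This is the required inequality.
\end{proof}

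\begin{theorem}\label{equal_projections}
Let $n\ge3$. Let $L\subset\R^n$ be the product of $\lfloor n/2\rfloor$ unit disks and, if $n$ is odd, the segment $[-\pi/4,\pi/4]$. There is an origin-symmetric convex body $K\subset\R^n$ such that
$$
\Pi_K(t)=\Pi_L(t)\quad\text{for all }t\ge0,
$$
and
$$
\frac{|K|}{|L|}\ge(1-o(1))\,\frac1e\sqrt{\frac{2n}{\pi}}.
$$
\end{theorem}

\begin{proof}
For a product of convex bodies, Cauchy's formula gives
$$
h_{\Pi(M\times M')}(x,x')=|M'|\,h_{\Pi M}(x)+|M|\,h_{\Pi M'}(x').
$$
Therefore
$$
h_{\Pi L}(\theta)=\lambda\Big(\sum_{i=1}^N|z_i|+|y|\Big),\qquad\lambda=\frac2\pi|L|.
$$
For $1\le i\le N$, let $A_i$ multiply $z_j$ by $\lambda/\sqrt j$ when $j\ge i$ and annihilate the other coordinates. Let $A_0$ multiply $y$ by $\lambda$ and annihilate the other coordinates; for even $n$ put $A_0=0$. Then
$$
\sum_{i=0}^N|A_i\theta|=\lambda\Big(\sum_{i=1}^N\sqrt{Q_i(\theta)}+|y|\Big).
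$$
The sum $A$ of these matrices multiplies $z_j$ by $\lambda\sqrt j$ and $y$ by $\lambda$. So $\det A=\lambda^nN!$.

Let $K$ be the body given by Lemma \ref{sum}. By Lemma \ref{renyi} we have $\Pi_K=\Pi_L$, and by Lemma \ref{sum}
$$
\left(\frac{|K|}{|L|}\right)^{n-1}\ge\left(\frac{2\omega_n}{\pi\omega_{n-1}}\right)^n\frac{N!\,|L|}{\omega_n}.
$$
Now $|L|^{1/n}\to\sqrt\pi$ and $(N!)^{1/n}\sim\sqrt{n/(2e)}$. By \eqref{stirling}, the $n$-th root of the right-hand side is asymptotic to
$$
\frac2\pi\sqrt{\frac{2\pi}n}\cdot\frac n{2e}=\frac1e\sqrt{\frac{2n}\pi}.
$$
The same is then true of the $(n-1)$-th root.
\end{proof}

\section{Case of $\R^n$, $n\ge3$: Sharp volume comparison}

As in \cite{KYZ}, an inequality between distribution functions will be used to compare the volumes of the intersection bodies, or of the polar projection bodies. It may seem that much is lost in this step. The following lemma shows that very little is.

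\begin{lemma}\label{envelope}
Let $n\ge3$ and let $\rho:S^{n-1}\to(0,R]$ be measurable. There is a centered ellipsoid $E$ such that $\rho\preceq\rho_E$ and
$$
\int_{S^{n-1}}\rho_E^n\,d\sigma\le\sqrt e\,nR^2\int_{S^{n-1}}\rho^{n-2}\,d\sigma.
$$
\end{lemma}

\begin{proof}
Define $v>0$ by $v^{n-2}=\int\rho^{n-2}\,d\sigma$. Let $\theta'$ consist of the first $n-2$ coordinates of $\theta\in S^{n-1}$. Under $\sigma$, the vector $\theta'$ is uniformly distributed in $B_2^{n-2}$. Define $E$ by
$$
\rho_E(\theta)^{-2}=\frac1{nR^2}+\left(1-\frac1n\right)\frac{|\theta'|^2}{v^2},\qquad\theta\in S^{n-1}.
$$
If $0<t\le R$ and $|\theta'|\le v/t$, then $\rho_E(\theta)\ge t$. Together with Markov's inequality, this gives
$$
\sigma(\rho_E\ge t)\ge\min\{1,(v/t)^{n-2}\}\ge\sigma(\rho\ge t).
$$
For $t>R$ we have $\sigma(\rho\ge t)=0$. Thus $\rho\preceq\rho_E$.

Two semiaxes of $E$ are equal to $\sqrt nR$, and the others are at most $v(1-1/n)^{-1/2}$. The integral of $\rho_E^n$ is the product of the semiaxes, and $(1-1/n)^{-(n-2)/2}\le\sqrt e$.
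\end{proof}

To apply this to sections we need an upper bound for a high moment of the section function, with the correct constant in the exponent.

\begin{lemma}\label{moment}
There are numbers $B_n\ge1$ with $B_n^{1/n}\to1$ such that every isotropic convex body $K\subset\R^n$, $n\ge3$, satisfies
$$
\int_{S^{n-1}}|K\cap\theta^\perp|^{n-2}\,d\sigma(\theta)\le\frac{B_n}{(\sqrt{2\pi}\,L_K)^{n-2}}.
$$
\end{lemma}

\begin{proof}
For $k\ge3$, let $b_k$ be the supremum of $\sqrt k\,\E|Z|^{-1}$ over all isotropic log-concave vectors $Z$ in $\R^k$. By Jensen's inequality $b_k\ge1$. We claim that $b_k$ is finite and tends to $1$.

Take $l=\lfloor k/3\rfloor$ disjoint triples $Z^{(1)},\dots,Z^{(l)}$ of coordinates of $Z$. By fact (a) of Section 2, $\E|Z^{(i)}|^{-2}\le C$. The inequality between the arithmetic and harmonic means gives $|Z|^{-2}\le l^{-2}\sum_i|Z^{(i)}|^{-2}$. Hence $u=|Z|/\sqrt k$ satisfies $\E u^{-2}\le5C$. By fact (c),
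$$
\E u^{-1}-1=\E\,\frac{1-u}{u}\le\big(\E(1-u)^2\,\E u^{-2}\big)^{1/2}\le(5C\tau_k)^{1/2}.
$$
This proves the claim. Put $B_n=b_3\cdots b_n$. Then $B_n^{1/n}\to1$.

Let $Z_1,\dots,Z_{n-2}$ be independent and uniform on $L_K^{-1}K$, and let $F$ be their density. These vectors are isotropic, and $\int_{\theta^\perp}F=L_K|K\cap\theta^\perp|$. We have
$$
|Z_1\wedge\dots\wedge Z_{n-2}|=\prod_{j=1}^{n-2}|P_jZ_j|,
$$
where $P_j$ is the projection onto the orthogonal complement of $Z_1,\dots,Z_{j-1}$. Conditionally on these vectors, $P_jZ_j$ is isotropic and log-concave in dimension $n-j+1$. Integrating over $Z_{n-2},\dots,Z_1$ in this order and using \eqref{blaschke}, we get
$$
L_K^{n-2}\int_{S^{n-1}}|K\cap\theta^\perp|^{n-2}\,d\sigma(\theta)\le c_{n,n-2}\,B_n\prod_{k=3}^nk^{-1/2}.
$$
Now apply \eqref{blaschke} to the standard Gaussian density. If $\Gamma_k$ is a standard Gaussian vector in $\R^k$, the same factorization gives
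$$
(2\pi)^{-(n-2)/2}=c_{n,n-2}\prod_{k=3}^n\E|\Gamma_k|^{-1}\ge c_{n,n-2}\prod_{k=3}^nk^{-1/2}.
$$
The last two displays prove the lemma.
\end{proof}

\begin{theorem}\label{compare_sections}
There is a sequence $\eps_n\to0$ for which the following statements hold for all $n\ge3$.
\begin{enumerate}
\item[(i)] If $K,L\subset\R^n$ are convex bodies and $S_K(t)\le S_L(t)$ for all $t\ge0$, then
$$
|K|\le(1+\eps_n)\sqrt{2\pi e}\,L_K\,|L|.
$$
\item[(ii)] For every isotropic convex body $K\subset\R^n$ there is a centered ellipsoid $L$ such that $S_K(t)\le S_L(t)$ for all $t\ge0$ and
$$
|K|\ge(1-\eps_n)\sqrt{2\pi e}\,L_K\,|L|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We follow the argument of Milman and Pajor \cite{MP}, keeping track of the constants and of the position of the origin. After dilating both bodies we may assume that $|K|=1$. Put
$$
J(K)=\left(\int_{S^{n-1}}|K\cap\theta^\perp|^n\,d\sigma(\theta)\right)^{1/n}.
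$$
The hypothesis gives $J(K)\le J(L)$.

Let $b$ and $\Sigma$ be the barycenter and the covariance matrix of $K$. Since $0\in K$, fact (b) gives $\langle\Sigma^{-1}b,b\rangle\le(n+1)^2$. So the matrix $\int_Kxx^t\,dx=\Sigma+bb^t$ has determinant
$$
\big(1+\langle\Sigma^{-1}b,b\rangle\big)\det\Sigma\le(n+2)^2L_K^{2n}.
$$
Choose an image $K'$ of $K$ under $SL(n)$ for which this matrix is a multiple of the identity. Then $\int_{K'}|x|^2\,dx\le n(n+2)^{2/n}L_K^2$. Using Jensen's inequality twice, and polar coordinates, we obtain
\begin{align*}
J(K)=J(K')&\ge\int_{S^{n-1}}|K'\cap\theta^\perp|\,d\sigma(\theta)
=\frac{(n-1)\omega_{n-1}}{n\omega_n}\int_{K'}\frac{dx}{|x|}\\
&\ge\frac{(n-1)\omega_{n-1}}{n\omega_n}\cdot\frac1{\sqrt n\,(n+2)^{1/n}L_K}
=\frac{1-o(1)}{\sqrt{2\pi}\,L_K}.
\end{align*}
By \eqref{busemann} and \eqref{stirling}, $J(L)\le(1+o(1))\sqrt e\,|L|^{(n-1)/n}$. Hence
$$
|L|^{-(n-1)/n}\le(1+o(1))\sqrt{2\pi e}\,L_K.
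$$
Since $c\le L_K\le C$, raising this to the power $n/(n-1)$ proves (i).

(ii) By fact (a), applied to one-dimensional marginals, $\rho_{IK}\le C/L_K$. Apply Lemma \ref{envelope} to $\rho=\rho_{IK}$ with $R=C/L_K$. Let $L$ be the centered ellipsoid whose intersection body is the resulting ellipsoid $E$. Then $S_K\le S_L$. By Lemma \ref{moment},
$$
J(L)^n\le\frac{2\pi\sqrt e\,C^2\,nB_n}{(\sqrt{2\pi}\,L_K)^n}.
$$
There is equality in \eqref{busemann} for $L$, so
$$
|L|^{-(n-1)/n}\ge(1-o(1))\sqrt{2\pi e}\,L_K.
$$
As $|K|=1$, this proves (ii).
\end{proof}

Let $\Lambda_n$ be the supremum of $L_K$ over all convex bodies in $\R^n$, and let $\Lambda_n^s$ be the supremum over the origin-symmetric ones.

\begin{corollary}\label{cor_sections}
The supremum of $|K|/|L|$ over all convex bodies in $\R^n$ with $S_K\le S_L$ is $(1+o(1))\sqrt{2\pi e}\,\Lambda_n$. Over origin-symmetric bodies it is $(1+o(1))\sqrt{2\pi e}\,\Lambda_n^s$.
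\end{corollary}

\begin{remark}
The isotropic constant of the simplex tends to $1/e$, and that of the cube is $1/\sqrt{12}$. So the two suprema are asymptotically at least $\sqrt{2\pi/e}=1.520\ldots$ and $\sqrt{\pi e/6}=1.193\ldots$, respectively. The preprint \cite{O} asserts that the simplex maximizes $L_K$ in every dimension. Granting this, the first supremum tends to $\sqrt{2\pi/e}$.
\end{remark}

For projections the analogous result holds with an explicit error term. Part (i) below is the argument of \cite[Theorem 6]{KYZ}. The new statement is part (ii).

\begin{theorem}\label{compare_projections}
Let $L\subset\R^n$, $n\ge3$, be a convex body, and put
$$
\kappa(L)=\left(\frac{P(B_2^n)}{P(L)}\right)^{1/(n-1)}.
$$
\begin{enumerate}
\item[(i)] If $K$ is a convex body and $\Pi_K(t)\le\Pi_L(t)$ for all $t\ge0$, then $|K|\le\kappa(L)|L|$.
\item[(ii)] There are $T\in SL(n)$ and a centered ellipsoid $K$ such that $\Pi_K(t)\le\Pi_{TL}(t)$ for all $t\ge0$ and
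$$
|K|\ge(\sqrt e\,n^2)^{-1/(n-1)}\,\kappa(L)|L|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality $\Pi_K\le\Pi_L$ is equivalent to $\rho_{(\Pi L)^\circ}\preceq\rho_{(\Pi K)^\circ}$, and it implies $|(\Pi L)^\circ|\le|(\Pi K)^\circ|$. Also, for any two bodies,
\begin{equation}\label{ratio}
\left(\frac{|K|}{|L|}\right)^{n-1}=\frac{P(K)}{P(L)}\cdot\frac{|(\Pi L)^\circ|}{|(\Pi K)^\circ|}.
\end{equation}
So (i) follows from Petty's inequality.

The body $(\Pi L)^\circ$ is convex and origin-symmetric. By John's theorem, after replacing $L$ with a suitable $TL$ we may assume that $\rho=\rho_{(\Pi L)^\circ}$ satisfies $R:=\max\rho\le\sqrt n\min\rho$ on the sphere. Then $R^2\int\rho^{n-2}\,d\sigma\le n\int\rho^n\,d\sigma$. Lemma \ref{envelope} gives a centered ellipsoid $E$ with
$$
\rho\preceq\rho_E\qquad\text{and}\qquad|E|\le\sqrt e\,n^2\,|(\Pi L)^\circ|.
$$
Let $K$ be the centered ellipsoid with $(\Pi K)^\circ=E$. Then $\Pi_K\le\Pi_L$ and $P(K)=P(B_2^n)$. Now \eqref{ratio} proves (ii).
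\end{proof}

\begin{corollary}\label{cor_projections}
The supremum of $|K|/|L|$ over all convex bodies in $\R^n$ with $\Pi_K\le\Pi_L$ is
$$
(1+o(1))\sqrt{\frac{\pi n}8}.
$$
Over origin-symmetric bodies it is at least $(1-o(1))\frac1e\sqrt{\pi n/2}$. By \cite[Theorem 1.1]{LH}, this lower bound is asymptotically sharp.
\end{corollary}

\begin{proof}
By Theorem \ref{compare_projections}, each supremum is $1+o(1)$ times the supremum of $\kappa(L)$ over the corresponding class. By \eqref{petty}, $\kappa(L)$ is largest for the simplex. We have $P(L)^{1/n}\sim4/n$ for the simplex and $P(L)^{1/n}\sim2e/n$ for the cube, while $P(B_2^n)^{1/n}\sim\sqrt{2\pi/n}$.
\end{proof}

\begin{remark}
Combining Sections 4 and 5, and using \cite{LH} for the last inequality, we have
\begin{gather*}
2^{2/3}e^{-4/9}-o(1)\le s_n\le(1+o(1))\sqrt{2\pi e}\,\Lambda_n^s,\\
\frac2\pi-o(1)\le\frac{p_n}{\frac1e\sqrt{\pi n/2}}\le1+o(1).
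\end{gather*}
Both upper bounds are asymptotically attained when equality of the distribution functions is relaxed to an inequality. We do not know whether they are attained when the distribution functions are equal.
\end{remark}

\begin{thebibliography}{BGVV}

\bibitem[Ba1]{Ba1} K.~Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. {\bf 88} (1988), 69--84.

\bibitem[Ba2]{Ba2} K.~Ball, \emph{Shadows of convex bodies}, Trans. Amer. Math. Soc. {\bf 327} (1991), 891--901.

\bibitem[BGVV]{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., Providence, RI, 2014.

\bibitem[DPP]{DPP} S.~Dann, G.~Paouris and P.~Pivovarov, \emph{Bounding marginal densities via affine isoperimetry}, Proc. London Math. Soc. {\bf 113} (2016), 140--162.

\bibitem[Ga]{Ga} R.~J.~Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

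\bibitem[KYZ]{KYZ} J.~Kim, V.~Yaskin and A.~Zvavitch, \emph{Distribution functions of sections and projections of convex bodies}, arXiv:1512.07289.

\bibitem[Ki]{Ki} J.~F.~C.~Kingman, \emph{Random walks with spherical symmetry}, Acta Math. {\bf 109} (1963), 11--53.

\bibitem[Kl]{Kl} B.~Klartag, \emph{A central limit theorem for convex sets}, Invent. Math. {\bf 168} (2007), 91--131.

\bibitem[KL]{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. {\bf 35} (2025); arXiv:2412.15044.

\bibitem[KM]{KM} B.~Klartag and V.~Milman, \emph{Geometry of log-concave functions and measures}, Geom. Dedicata {\bf 112} (2005), 169--182.

\bibitem[LH]{LH} A.-J.~Li and Q.~Huang, \emph{A sharp Zhang projection inequality for centrally symmetric convex bodies}, preprint, 2026, arXiv:2612.00606.

\bibitem[MP]{MP} V.~Milman and A.~Pajor, \emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

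\bibitem[O]{O} OpenAI, \emph{A sharp entropy bound and the simplex inequality for isotropic constants}, preprint, October 2026, github.com/openai/math.

\bibitem[R]{R} A.~R\'enyi, \emph{On the theory of order statistics}, Acta Math. Acad. Sci. Hungar. {\bf 4} (1953), 191--231.

\bibitem[S]{S} R.~Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[SW]{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem[Z]{Z} G.~Zhang, \emph{Restricted chord projection and affine inequalities}, Geom. Dedicata {\bf 39} (1991), 213--222.

\end{thebibliography}

\end{document}
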